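\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Submodular Hypergraph Partitioning without Chaining:\\
Lipschitz Envelopes and a Shorter Cut-Matching Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Orecchia and Tani proved that minimum ratio-cut on hypergraphs with polymatroidal cut functions has a polynomial-time $O(\sqrt{\log n})$-approximation. Their proof rests on the structure theorem of Arora, Rao and Vazirani (ARV) and on a directed version of it. We give a short proof that assumes neither. We replace a Gaussian projection of the SDP vectors by its Lipschitz envelope, and one gradient estimate shows that the envelope retains the spread of the projection. This reproves the ARV bound in under a page, without matchings, chaining or induction.

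We also give a short proof of the second main result of that paper, on cut-matching games with approximate responses. The directed game reduces to the undirected one by always sending arcs from vertices of low degree imbalance to vertices of high degree imbalance.
\end{abstract}

\section{Introduction}

A hyperedge can be split in many ways, and different applications charge for the splits differently. Chen, Orecchia and Tani~\cite{COT} isolated a class of charges that covers directed and undirected graphs, directed and undirected hypergraphs, and concave functions of cardinality. They showed that the best known approximation ratio for sparsest cut extends to the whole class. The purpose of this paper is to prove their result from first principles.

Let $G=(V,E,w,\mu)$ be a hypergraph on $n$ vertices, with hyperedge weights $w\in\mathbb Z^E_{>0}$ and vertex weights $\mu\in\mathbb Z^V_{\ge0}$. We assume that at least two vertices have positive weight, and we write $\bar S=V\setminus S$.

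\begin{definition}[Polymatroidal Ratio-Cut~\cite{COT}]
Each $h\in E$ carries two non-decreasing submodular functions $F_h^-,F_h^+:2^h\to\R_{\ge0}$ that vanish on $\varnothing$. For $S\subseteq V$, put
\[
\delta_h(S)=\min\{F_h^-(S\cap h),\,F_h^+(h\setminus S)\},\qquad
\delta_G(S)=\sum_{h\in E}w_h\delta_h(S),\qquad
\Psi_G(S)=\frac{\delta_G(S)}{\min\{\mu(S),\mu(\bar S)\}},
\]
with $\Psi_G(S)=\infty$ if the denominator is zero. The functions $\delta_h$ are called \emph{polymatroidal}. The \emph{minimum ratio-cut} is $\Psi_G^*=\min_S\Psi_G(S)$.
\end{definition}

\noindent
The functions $F_h^\pm$ are given by value oracles that return rationals of polynomial length. For a graph $H$, $\delta_H(S)$ is the weight of the edges leaving $S$, and $\Psi_H$ is defined accordingly.

\paragraph{Previous Work on Metric Relaxations}
The $O(\sqrt{\log n})$-approximation of Arora, Rao and Vazirani~\cite{ARV} was extended to directed graphs in~\cite{ACMM}, to hypergraphs in~\cite{LM}, to directed hypergraphs in~\cite{CS}, and to polymatroidal cut functions in~\cite{COT}. All of these use the ARV structure theorem, or a variant of it, for their geometric core.

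That theorem has been simplified and strengthened several times~\cite{Lee,Sherman,BS,Kolmogorov,CNR}. Every proof we know builds, for each direction, a matching of nearby points with distant projections, and then chains these matchings into long paths using concentration of measure. The proof closest to ours is in the notes of Barak and Steurer~\cite{BS}. It follows the expected maximum of a Gaussian projection over $k$-step neighborhoods, and bounds the variance of this maximum at each step of an induction on $k$.

\paragraph{Previous Work on Cut-Matching Games}
The game is due to Khandekar, Rao and Vazirani~\cite{KRV}. Matrix exponentials were introduced in~\cite{AK,OSVV}, and directed games with Eulerian responses were studied in~\cite{Louis,LTWfast}. In the game of~\cite{COT}, responses may omit half of the demand and need not be Eulerian. Recently, Spalding-Jamieson~\cite{SJ} saved a factor of $\log\log n$ in the original game by sorting vertices either by the length of their vectors or by a Gaussian projection. Section~\ref{sec:sep} uses the same two orderings, as does~\cite{COT}.

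\paragraph{Our Contributions}
We reprove both main results of~\cite{COT}, with the same guarantees.
\begin{itemize}
\item We prove the $O(\sqrt{\log n})$-approximation, including the embedding theorem that~\cite{COT} quotes from~\cite{ARV}. The main new idea is to analyze the Lipschitz envelope of a projection through its gradient in the Gaussian vector. We need no directed embedding theorem, no vectors for hyperedges, and no formula for the Lov\'asz extension of $\delta_h$.
\item We construct good cut strategies for the approximate game. One sweep replaces the separate balanced and unbalanced procedures of~\cite{COT}. A scalar potential replaces directed Laplacians and the second regret analysis.
\end{itemize}
Several ingredients are borrowed. The envelope is McShane's formula~\cite{McShane}, and Fact~\ref{fact:pisier} is due to Maurey and Pisier~\cite{Pisier}. Charging lengths through Lov\'asz extensions comes from~\cite{CKRV,COT}. Handling directions with a free potential $\ell$, and sweeping $\ell\pm\phi$, follows Lau, Tung and Wang~\cite{LTW}. The median split in Section~\ref{sec:dir} adapts a step of~\cite{ACMM,COT}, and its analysis is Spencer's hyperbolic cosine argument~\cite{Spencer}.

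\paragraph{Paper Organization}
Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:metric} contains the whole proof of the $O(\sqrt{\log n})$-approximation. Sections~\ref{sec:game} and~\ref{sec:sep} treat the game and are independent of Section~\ref{sec:metric}. Appendix~\ref{sec:app} derives the fast algorithms.

\section{Our Results}\label{sec:results}

\subsection{The Metric Approach}

\begin{theorem}\label{thm:main}
Minimum ratio-cut on hypergraphs with polymatroidal cut functions can be approximated within a factor $O(\sqrt{\log n})$, with high probability, in randomized polynomial time.
\end{theorem}

Scaling $\mu$ does not affect approximation ratios, so for this theorem we take $\mu(V)=1$. We measure the \emph{spread} of $x\in\R^V$ by
\[
N(x)=\sum_i\mu_i\Big|x_i-\sum_j\mu_jx_j\Big|.
\]
Vectors $\{v_i\}_{i\in V}\subseteq\R^n$ form a \emph{normalized $\ell_2^2$-metric} if $\sum_i\mu_iv_i=0$, $\sum_i\mu_i\|v_i\|^2=1$, and $\rho_{ij}=\|v_i-v_j\|^2$ obeys the triangle inequality. A map $\phi\in\R^V$ is then \emph{non-expansive} if $|\phi_i-\phi_j|\le\rho_{ij}$ for all $i,j$. The following is the ARV embedding theorem, with explicit maps.

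\begin{theorem}\label{thm:embed}
Let $\{v_i\}$ be a normalized $\ell_2^2$-metric, let $\lambda=8\sqrt{\ln n}$, and let $g$ be a standard Gaussian vector. The maps
\[
\psi_i=\|v_i\|^2
\qquad\text{and}\qquad
\phi^g_i=\max_{j\in V}\Big(\frac{\ip{g}{v_j}}{\lambda}-\rho_{ij}\Big)
\]
are non-expansive, and $\max\{N(\psi),\,\E N(\phi^g)\}\ge 1/(40\sqrt{\ln n})$.
\end{theorem}

The map $\lambda\phi^g$ is the smallest $\lambda$-Lipschitz function lying above the projection $i\mapsto\ip g{v_i}$. It can exceed the projection by order $\sqrt{\log n}$, which is far more than the spread we hope to keep. However, this excess \emph{hardly depends on $g$}. Its gradient in $g$ is the vector from $v_i$ to the maximizer $v_j$, and the quadratic penalty keeps that vector short. The excess therefore almost cancels when we subtract two independent copies.

\subsection{The Cut-Matching Game}

For the game we keep $\mu$ integral and assume, as in~\cite{COT}, that $m=\mu(V)\le n^{O(1)}$.

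\begin{definition}[Approximate Cut-Matching Game]
In each round, the cut player names disjoint non-empty sets $A,B\subseteq V$. The matching player responds with a weighted graph $D$ whose edges join $A$ to $B$, whose degrees satisfy $\deg_D(i)\le\mu_i$, and whose total weight is at least $\frac12\min\{\mu(A),\mu(B)\}$. In the \emph{directed} game, the edges are arcs from $A$ to $B$. The \emph{state graph} $H$ is the sum of the responses so far. A cut strategy is \emph{$(f,T)$-good} if, against every adaptive opponent, $\Psi_H^*\ge f$ with high probability after $T$ rounds.\footnote{In~\cite{COT}, degrees on the heavier side are bounded more tightly, which only restricts the opponent. Cut actions are also defined there with $\mu(A)\le\mu(B)$. In the undirected game this is a naming convention. In the directed game it must be dropped, as the directed strategy of~\cite{COT} also does: otherwise a vertex holding more than half of the weight never acquires an outgoing arc.}
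\end{definition}

\begin{theorem}\label{thm:game}
The undirected game has an $(\Omega(\log n),O(\log^2n))$-good cut strategy, and the directed game has an $(\Omega(\log^2n),O(\log^3n))$-good cut strategy. Both compute each move from $H$ in time $\tilde O(n+|E(H)|)$.
\end{theorem}

\begin{corollary}\label{cor:fast}
Suppose that all non-zero weights and cut values lie between $n^{-O(1)}$ and $n^{O(1)}$. Then minimum ratio-cut with polymatroidal cut functions has a randomized $O(\log n)$-approximation that solves polylogarithmically many decomposable submodular minimization problems (primal and dual) and otherwise takes time $\tilde O(n+\sum_h|h|)$. For standard and directed hypergraph cut functions, the total time is $(n+\sum_h|h|)^{1+o(1)}$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Spread}
Let $\mu(V)=1$. Then $N$ is a seminorm that vanishes on constants, and
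\begin{equation}\label{eq:N}
N(x)\le2\sum_i\mu_i|x_i|,\qquad
N(\one_S)=2\mu(S)\mu(\bar S)\le2\min\{\mu(S),\mu(\bar S)\}.
\end{equation}

\paragraph{Submodular Functions}
The Lov\'asz extension of $F:2^h\to\R$, with $F(\varnothing)=0$, is
\[
\bar F(p)=\int_0^\infty F(\{i:p_i>t\})\,dt\qquad\text{for }p\in\R^h_{\ge0}.
\]
If $F$ is submodular, then $\bar F$ is convex, and its values and subgradients can be computed in polynomial time~\cite{Lovasz}.

\paragraph{Gaussian Vectors}
Let $g,g'$ be independent standard Gaussian vectors. We have $\E|\ip gz|=\sqrt{2/\pi}\,\|z\|$ for every $z$. If $u_1,\dots,u_n$ have length at most $1$, then $\E\max_j\ip g{u_j}\le\sqrt{2\ln n}$; see~\cite{BLM}.

\begin{fact}[\cite{Pisier}]\label{fact:pisier}
Every Lipschitz $R:\R^n\to\R$ satisfies $\E|R(g)-R(g')|\le\sqrt{\pi/2}\;\E\|\nabla R(g)\|$.
\end{fact}
\begin{proof}
Let $g_\theta=g\sin\theta+g'\cos\theta$. For each $\theta$, the vector $g_\theta$ and its derivative $\dot g_\theta$ are independent standard Gaussians. Almost surely $R(g)-R(g')=\int_0^{\pi/2}\ip{\nabla R(g_\theta)}{\dot g_\theta}\,d\theta$, and the integrand has expected absolute value $\sqrt{2/\pi}\;\E\|\nabla R(g)\|$.
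\end{proof}

\section{An $O(\sqrt{\log n})$-Approximation via Lipschitz Envelopes}\label{sec:metric}

Throughout this section $\mu(V)=1$.

\subsection{The Relaxation and Its Rounding}

The variables are vectors $\{v_i\}_{i\in V}$, a potential $\ell\in\R^V$, and $p^h,q^h\in\R^h_{\ge0}$ for each $h\in E$.
\begin{equation}\tag{\texttt{RC-Cover}}\label{eq:sdp}
\begin{aligned}
\min\quad&\sum_{h\in E}w_h\big(\bar F_h^-(p^h)+\bar F_h^+(q^h)\big)\\
\text{s.t.}\quad&\{v_i\}\text{ is a normalized $\ell_2^2$-metric},\\
&p^h_i+q^h_j\ge\rho_{ij}+\ell_i-\ell_j\qquad\forall\,h\in E,\ i,j\in h.
\end{aligned}
\end{equation}
This is a convex program in $\ell,p,q$ and the Gram matrix of the vectors.

\begin{lemma}\label{lem:relax}
The optimum of \eqref{eq:sdp} is at most $4\Psi_G^*$.
\end{lemma}
\begin{proof}
Let $S$ be an optimal cut and $s=\mu(S)\mu(\bar S)$. Take the one-dimensional vectors $v_i=(\one_S(i)-\mu(S))/\sqrt s$, which form a normalized $\ell_2^2$-metric, and take $\ell=\one_S/s$. Then $\rho_{ij}+\ell_i-\ell_j$ is $2/s$ if $i\in S$ and $j\notin S$, and is $0$ otherwise. So for $(p^h,q^h)$ we may choose the cheaper of $(\frac2s\one_{S\cap h},0)$ and $(0,\frac2s\one_{h\setminus S})$. The objective value is $2\delta_G(S)/s\le4\Psi_G(S)$.
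\end{proof}

\begin{lemma}\label{lem:round}
Given a feasible solution of value $\kappa$ and a non-expansive $\phi$ with $N(\phi)>0$, some threshold set $S$ of $\ell+\phi$ or of $\ell-\phi$ has $\Psi_G(S)\le2\kappa/N(\phi)$.
\end{lemma}
\begin{proof}
The two vectors $\ell\pm\phi$ differ by $2\phi$, so one of them, call it $x$, has $N(x)\ge N(\phi)$. Let $S_t=\{i:x_i>t\}$. Up to a constant vector, $x=\int_{\min x}^{\max x}\one_{S_t}\,dt$. Hence \eqref{eq:N} gives
\[
\int_\R\min\{\mu(S_t),\mu(\bar S_t)\}\,dt\ge N(\phi)/2 .
\]
Now fix $h$. For $i,j\in h$ we have $x_i-x_j\le\rho_{ij}+\ell_i-\ell_j\le p_i^h+q_j^h$. Thus $\nu=\max_{i\in h}(x_i-p^h_i)$ satisfies $x_i-p_i^h\le\nu\le x_i+q_i^h$ for all $i\in h$. It follows that
\[
S_t\cap h\subseteq\{i:p_i^h>t-\nu\}\quad\text{for }t>\nu,\qquad
h\setminus S_t\subseteq\{i:q_i^h\ge\nu-t\}\quad\text{for }t<\nu .
\]
Bound $\delta_h(S_t)$ using $F_h^-$ in the first range and $F_h^+$ in the second. By monotonicity, $\int_\R\delta_h(S_t)\,dt\le\bar F_h^-(p^h)+\bar F_h^+(q^h)$. Summing over $h$ gives $\int_\R\delta_G(S_t)\,dt\le\kappa$, so some $S_t$ has the claimed ratio.
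\end{proof}

\subsection{Constructing the Embedding: Proof of Theorem~\ref{thm:embed}}

\begin{proof}
By the triangle inequality, $i\mapsto\rho_{ij}$ is non-expansive for each $j$. Negation, constant shifts, averages and maxima preserve this property. So $\phi^g$ is non-expansive, and so is $\psi$, because $\psi_i=\sum_j\mu_j\rho_{ij}-1$.

Let $\beta=\sum_i\mu_i\|v_i\|$. Since $\psi$ has mean $1$,
\[
N(\psi)=2\sum_i\mu_i\max\{0,\,1-\|v_i\|^2\}\ge2\sum_i\mu_i(1-\|v_i\|)=2(1-\beta).
\]
This proves the theorem if $\beta\le3/4$, so assume $\beta>3/4$.

Write $\lambda\phi_i^g=\ip g{v_i}+R_i(g)$, where
\[
R_i(g)=\max_{j\in V}\big(\ip g{v_j-v_i}-\lambda\|v_j-v_i\|^2\big).
\]
The function $R_i$ is piecewise linear. Almost everywhere its gradient is $v_j-v_i$, for a maximizer $j$. The choice $j=i$ has value $0$, so a maximizer satisfies $\lambda\|v_j-v_i\|^2\le\ip g{v_j-v_i}$. Let $u_j$ be the unit vector in the direction of $v_j-v_i$, with $u_j=0$ if $v_j=v_i$. Then $\lambda\|\nabla R_i(g)\|\le\max_j\ip g{u_j}$, and Fact~\ref{fact:pisier} gives
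\begin{equation}\label{eq:key}
\E|R_i(g)-R_i(g')|\le\sqrt{\frac\pi2}\cdot\frac{\sqrt{2\ln n}}{\lambda}=\frac{\sqrt\pi}8 .
\end{equation}

Now subtract two independent copies:
\[
\lambda(\phi^g_i-\phi^{g'}_i)=\ip{g-g'}{v_i}+\big(R_i(g)-R_i(g')\big).
\]
As a function of $i$, the first term has $\mu$-mean zero. Its expected spread is therefore $\sum_i\mu_i\E|\ip{g-g'}{v_i}|=2\beta/\sqrt\pi$. By \eqref{eq:N} and \eqref{eq:key}, the second term has expected spread at most $\sqrt\pi/4$. Since $N$ is a seminorm,
\[
2\lambda\,\E N(\phi^g)\ge\lambda\,\E N(\phi^g-\phi^{g'})\ge\frac{3}{2\sqrt\pi}-\frac{\sqrt\pi}4>\frac25 .
\]
Thus $\E N(\phi^g)\ge1/(5\lambda)=1/(40\sqrt{\ln n})$.
\end{proof}

\subsection{Completing the Analysis: Proof of Theorem~\ref{thm:main}}

\begin{proof}
Solve \eqref{eq:sdp} with the ellipsoid method~\cite{GLS}.\footnote{Cap the variables at $2^{\mathrm{poly}}$, where $\mathrm{poly}$ is polynomial in the input length; this keeps the solution of Lemma~\ref{lem:relax}. The method then achieves additive error $2^{-\mathrm{poly}}$. Non-zero values of $\Psi_G$ are at least $2^{-\mathrm{poly}}$, so a small enough error is harmless even if $\Psi_G^*=0$. As usual, we otherwise assume exact real arithmetic.} Let $\phi$ range over $\psi$ and $O(\log^{3/2}n)$ independent samples of $\phi^g$. Output the best threshold set of the vectors $\ell\pm\phi$.

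Put $\varepsilon=1/(40\sqrt{\ln n})$. Every non-expansive $\phi$ has $N(\phi)\le\sum_{i,j}\mu_i\mu_j\rho_{ij}=2$. So by Theorem~\ref{thm:embed}, either $N(\psi)\ge\varepsilon$, or each sample has $N(\phi^g)\ge\varepsilon/2$ with probability at least $\varepsilon/4$. With high probability, then, some $\phi$ that we try has spread at least $\varepsilon/2$. By Lemmas~\ref{lem:relax} and~\ref{lem:round}, the output has ratio at most $16\Psi_G^*/\varepsilon=640\sqrt{\ln n}\cdot\Psi_G^*$.
\end{proof}

\section{Good Cut Strategies: Proof of Theorem~\ref{thm:game}}\label{sec:game}

Vertices of weight zero never receive an edge, so we discard them and assume $\mu_i\ge1$. Given vectors with $\sum_i\mu_iv_i=0$, call disjoint sets $A,B$ \emph{$\sigma$-separated} if
\[
\min\{\mu(A),\mu(B)\}\cdot\min_{i\in A,\,j\in B}\|v_i-v_j\|^2\ge\sigma\sum_i\mu_i\|v_i\|^2 .
\]
We prove the next lemma in Section~\ref{sec:sep}.

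\begin{lemma}\label{lem:sep}
Suppose that $\sum_i\mu_iv_i=0$ and that the $v_i$ are not all zero. From their projections onto $O(\log n)$ independent standard Gaussian vectors, one can compute in time $\tilde O(n)$ a pair $A,B$ that is $\Omega(1/\log n)$-separated with high probability.
\end{lemma}

\subsection{The Undirected Game}

Let $M=\operatorname{diag}(\mu)$ and $\cL_H=M^{-1/2}L_HM^{-1/2}$, where $L_H$ is the Laplacian of $H$ with directions ignored. Let $\Pi$ be the orthogonal projection onto $U=(M^{1/2}\one)^\perp$, a subspace that every $\cL_H$ preserves. As in~\cite{AK,OSVV}, define
\[
W=\Pi e^{-\cL_H/2},\qquad\Phi=\tr W,\qquad v_i=\mu_i^{-1/2}W^{1/2}e_i .
\]
Then $\sum_i\mu_iv_i=0$ and $\sum_i\mu_i\|v_i\|^2=\Phi$.

\begin{lemma}\label{lem:undir}
If each of the first $T$ moves is $\sigma$-separated for the current vectors, then the state graph, with directions ignored, has minimum ratio-cut at least $\sigma T/16-\ln n$ and, more precisely, at least $\sigma T/16-\ln(n-1)$.
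\end{lemma}
\begin{proof}
A response $D$ to a $\sigma$-separated move satisfies
\[
\tr(W\cL_D)=\sum_{ij\in E(D)}w^D_{ij}\|v_i-v_j\|^2\ge\sigma\Phi/2 .
\]
The degree bounds give $0\preceq\cL_D\preceq2I$, and so $e^{-\cL_D/2}\preceq I-\cL_D/4$. Apply on $U$ the Golden--Thompson inequality, $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for symmetric $X,Y$~\cite{Bhatia}. The new potential is at most
\[
\tr(We^{-\cL_D/2})\le(1-\sigma/8)\Phi .
\]
Initially $\Phi\le n-1$. If $\gamma$ is the least eigenvalue of $\cL_H$ on $U$ after $T$ rounds, then $e^{-\gamma/2}\le\Phi\le(n-1)e^{-\sigma T/8}$. The test vector $\Pi M^{1/2}\one_S$ shows that the edges between $S$ and $\bar S$ have weight at least $\gamma\mu(S)\mu(\bar S)/m\ge\frac\gamma2\min\{\mu(S),\mu(\bar S)\}$. Finally, $\gamma/2\ge\sigma T/8-\ln(n-1)$.
\end{proof}

The undirected strategy plays the pair given by Lemma~\ref{lem:sep}. With $\sigma=\Omega(1/\log n)$ and $T=C\log^2n$ for a large constant $C$, Lemma~\ref{lem:undir} gives $\Psi_H^*=\Omega(\log n)$.

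\paragraph{Running Time}
The projections onto $g$ are the entries of $M^{-1/2}\Pi e^{-\cL_H/4}g$. The spectrum of $\cL_H$ lies in $[0,2T]$. On this interval, the Taylor polynomial $P(z)$ of $e^{-z/4}$ of degree $4T$ has error at most $(e/8)^{4T}\le\frac12e^{-z/4}$. We therefore apply Lemma~\ref{lem:sep} to the vectors $\mu_i^{-1/2}\Pi P(\cL_H)e_i$. These also have mean zero, and their lengths and pairwise distances are within a factor $2$ of those of the $v_i$. So $\sigma$ loses only a constant factor, and each projection takes $O(T)$ multiplications by $\cL_H$.

\subsection{The Directed Game}\label{sec:dir}

Let $b_i=(\deg_H^{\mathrm{out}}(i)-\deg_H^{\mathrm{in}}(i))/\mu_i$ be the \emph{imbalance} of $i$. Compute $A,B$ as in the undirected game. Let $b_A$ and $b_B$ be $\mu$-weighted medians of $b$ on $A$ and on $B$, and swap the two sets if necessary so that $b_A\le b_B$. The directed strategy plays
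\[
A'=\{i\in A:b_i\le b_A\},\qquad B'=\{j\in B:b_j\ge b_B\}.
\]
Each set keeps at least half of its weight, so the move is still $\Omega(1/\log n)$-separated. Moreover, every arc $(i,j)$ of the response has $b_i\le b_j$.

\begin{lemma}\label{lem:balance}
After $T\ge\ln(2m)$ rounds, $|b_i|\le2\sqrt{T\ln(2m)}$ for every $i$.
\end{lemma}
\begin{proof}
Let $\eta=\sqrt{\ln(2m)/T}\le1$ and $\Gamma=\sum_i\mu_i\cosh(\eta b_i)$. A response $D$ changes each $b_i$ by at most $1$. For $|z|\le1$ we have $e^z\le1+z+z^2$, and hence $\cosh(y+z)\le(1+z^2)\cosh y+z\sinh y$. So the new value of $\Gamma$ is at most
\[
(1+\eta^2)\Gamma+\eta\sum_{(i,j)\in E(D)}w^D_{ij}\big(\sinh(\eta b_i)-\sinh(\eta b_j)\big)\le(1+\eta^2)\Gamma .
\]
After $T$ rounds, $\frac12e^{\eta|b_i|}\le\Gamma\le me^{\eta^2T}=2m^2$.
\end{proof}

To finish, fix $S$. Lemma~\ref{lem:undir} bounds the sum $\delta_H(S)+\delta_H(\bar S)$ from below. The difference is
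\[
\delta_H(S)-\delta_H(\bar S)=\sum_{i\in S}\mu_ib_i=-\sum_{i\in\bar S}\mu_ib_i\ge-\max_i|b_i|\cdot\min\{\mu(S),\mu(\bar S)\}.
\]
Adding the two bounds gives
\[
2\Psi_H^*\ge\sigma T/16-\ln n-2\sqrt{T\ln(2m)},\qquad\sigma=\Omega(1/\log n).
\]
For $T=C\log^3n$ with $C$ a large constant, the right side is $\Omega(\log^2n)$. This proves Theorem~\ref{thm:game}.\qed

\section{Constructing Separated Sets: Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

Rescale so that $\mu(V)=1$ and $\sum_i\mu_i\|v_i\|^2=1$. Now $\mu_i\ge1/m$ for all $i$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ on $\R^V$ below are weighted by $\mu$. Take $d=\Theta(\log n)$ independent standard Gaussian vectors $g_1,\dots,g_d$, and put
\[
x^k_i=\ip{g_k}{v_i},\qquad r_i=\frac1d\sum_{k=1}^d|x_i^k| .
\]
For a fixed $z$, Gaussian concentration~\cite{BLM} and $\frac12<\sqrt{2/\pi}<1$ show that
\[
\frac12\|z\|\le\frac1d\sum_k|\ip{g_k}z|\le\|z\|
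\qquad\text{and}\qquad
\max_k|\ip{g_k}z|\le\sqrt d\,\|z\|
\]
with probability $1-e^{-\Omega(d)}$. So with high probability these bounds hold for all $z=v_i$ and all $z=v_i-v_j$. In that case $\|r\|_2\ge1/2$, and each of the $d+1$ functions $r,\,x^1/\sqrt d,\dots,x^d/\sqrt d$ changes by at most $\|v_i-v_j\|$ between $i$ and $j$.

\paragraph{The Sweep}
Subtract from each of these functions a $\mu$-weighted median. By sorting, find the largest value $\omega$ of $t^2\mu\{|y|\ge t\}$ over the resulting functions $y$ and all $t>0$. Take the maximizing $y$ and $t$. After negating $y$ if necessary, $A=\{y\ge t\}$ has weight at least $\omega/(2t^2)$. The set $B=\{y\le0\}$ has weight at least $1/2\ge\mu(A)$ and lies at distance at least $t$ from $A$. Thus $A,B$ are $(\omega/2)$-separated.

\paragraph{Bounding $\omega$}
For each of the functions $y$, the tail $\mu\{|y|\ge t\}$ is at most $\min\{1,\omega/t^2\}$, and it is zero once $t^2>m\omega$. Integrating the tails gives
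\[
\|y\|_1\le2\sqrt\omega,\qquad\|y\|_2^2\le\omega(1+\ln m).
\]
Each $x^k$ has mean zero, so \eqref{eq:N} and the first bound give $\|x^k\|_1=N(x^k)\le4\sqrt{d\omega}$. Averaging over $k$ gives $\|r\|_1\le4\sqrt{d\omega}$, so the median of $r$ is at most $8\sqrt{d\omega}$. The second bound now yields
\[
\tfrac12\le\|r\|_2\le8\sqrt{d\omega}+\sqrt{\omega(1+\ln m)} .
\]
Hence $\omega=\Omega(1/\log n)$.\qed

\appendix
\section{From the Game to Fast Algorithms: Proof of Corollary~\ref{cor:fast}}\label{sec:app}

This is the reduction of~\cite{COT}, included in full so that nothing from that paper is assumed.

First, each $\delta_h$ is submodular. If the minima defining $\delta_h(S)$ and $\delta_h(S')$ are attained by the same function, use the submodularity of that function. Otherwise, say for $S,S'\subseteq h$, monotonicity gives
\[
F_h^-(S)+F_h^+(h\setminus S')\ge F_h^-(S\cap S')+F_h^+(h\setminus(S\cup S'))\ge\delta_h(S\cap S')+\delta_h(S\cup S').
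\]

\paragraph{The Matching Player}
Fix $\alpha>0$ and play the directed game. Given a move $(A,B)$, let $a=\min\{\mu(A),\mu(B)\}$. Put $s_i=a\mu_i/\mu(A)$ on $A$, $s_i=-a\mu_i/\mu(B)$ on $B$, and $s_i=0$ elsewhere. Since $s(V)=0$ and $|s_i|\le\mu_i$, we have $s(S)\le\min\{\mu(S),\mu(\bar S)\}$ for all $S$. Minimize $\delta_G(S)-\alpha s(S)$. If the minimum is negative, the minimizer has $\Psi_G(S)<\alpha$, and we stop.

Otherwise $\alpha s$ lies in the base polytope of $\delta_G$, which is the sum of the base polytopes of the $w_h\delta_h$~\cite{Fujishige}. The dual solution therefore consists of vectors $y^h\in\R^h$ with
\[
\sum_hy^h=\alpha s,\qquad y^h(h)=0,\qquad y^h(S)\le w_h\delta_h(S)\quad\text{for all }S\subseteq h .
\]
Read $y_i^h$ as the flow from $i$ to $h$ in the incidence graph of $G$. Using dynamic trees~\cite{ST}, decompose this flow in near-linear time into cycles and $O(n+\sum_h|h|)$ paths, recording only the endpoints and values of the paths. Each path from $i$ to $j$ contributes an arc $(i,j)$ to $D$, with weight $1/\alpha$ times its value. Then $D$ is a valid response.

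We claim that $\alpha\delta_D(S)\le\delta_G(S)$ for all $S$. Every path from $S$ to $\bar S$ has a step $i\to h\to j$ with $i\in S$ and $j\notin S$. Let $X=\{i\in S\cap h:y^h_i>0\}$ and $Y=\{j\in h\setminus S:y^h_j<0\}$. The total flow on such steps through $h$ is at most each of
\[
y^h(X)\le w_hF_h^-(X)\le w_hF_h^-(S\cap h),\qquad
-y^h(Y)=y^h(h\setminus Y)\le w_hF_h^+(Y)\le w_hF_h^+(h\setminus S).
\]
It is therefore at most $w_h\delta_h(S)$, which proves the claim.

\paragraph{The Approximation Ratio}
If all $T$ rounds are completed, Theorem~\ref{thm:game} gives $\Psi_G^*\ge\alpha\Psi_H^*/T=\Omega(\alpha/\log n)$ with high probability. If instead the game stops, it returns a cut of ratio below $\alpha$. A cut returned for an $\alpha$ below the least possible non-zero ratio is optimal. If none is returned there, binary search over powers of two finds an $\alpha$ that returns a cut while $\alpha/2$ does not. This cut is an $O(\log n)$-approximation.

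\paragraph{Standard and Directed Hyperedges}
A directed hyperedge costs $1$ if $S$ meets its tail and $\bar S$ meets its head, and costs $0$ otherwise. A standard hyperedge has both its tail and its head equal to $h$. Represent $h$ by an arc $h'\to h''$ of capacity $w_h$, with uncapacitated arcs from the tail into $h'$ and from $h''$ to the head. Join a source to $A$, and $B$ to a sink, with capacities $\alpha|s_i|$. The minimum cut of this network has value $\alpha a+\min_S(\delta_G(S)-\alpha s(S))$. If this equals $\alpha a$, the net flows of a maximum flow into the gadgets are the required vectors $y^h$. After scaling, the capacities are polynomially bounded integers, so the algorithm of~\cite{maxflow} finds a maximum flow in almost-linear time.\qed

\end{document}
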